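\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for higher order two-well problems]{A Short Proof of the Scaling Law for Higher Order Two-Well Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\epsilon^{\frac{2L}{2L+1}}$ scaling law of Rai\c{t}\u{a}, R\"uland, Tissot and Tribuzio for the singularly perturbed two-well problem for symmetrized derivatives of arbitrary tensor order. For the lower bound, we evaluate the differential constraint at complex frequencies and interpolate. For the upper bound, we fill disjoint cells with rescaled copies of a single step function with $L$ vanishing moments, so that no conditions have to be matched between cells. This construction works for every volume fraction and in every dimension. We also recover the lower bound of the same authors for general operators, without their assumption on the zero set of the symbol.
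\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short, self-contained proof of the main results of \cite{RRTT24}. These describe how the minimal energy of a two-well problem with a \emph{higher order} differential constraint scales in the weight $\epsilon$ of the surface energy. They place the exponent $\frac23$ of Kohn and M\"uller \cite{KM92,KM94} and the exponent $\frac45$ of Chan and Conti \cite{CC15} in the family $\frac{2L}{2L+1}$, $L\in\N$.

\subsection{The compatible two-well problem}

Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Let $\A(D)=\sum_{|\alpha|=m}A_\alpha\p^\alpha$ be a constant coefficient operator of order $m\geq1$, acting on maps into a finite-dimensional Euclidean space $X$, with symbol $\AA(\xi)=\sum_{|\alpha|=m}A_\alpha\xi^\alpha$. Given wells $A,B\in X$ and a volume fraction $\lambda\in(0,1)$, we write
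\[
M:=A-B,\qquad F_\lambda:=\lambda A+(1-\lambda)B .
\]
A pair $(u,\chi)\in L^2_{loc}(\R^d;X)\times BV(\Omega;\{A,B\})$ is \emph{admissible} if $\A(D)u=0$ in $\mathcal{D}'(\R^d)$ and $u=F_\lambda$ outside $\overline\Omega$. The quantity of interest is
\[
\mathcal{E}(\epsilon):=\inf_{(u,\chi)\text{ admissible}}E_\epsilon(u,\chi),\qquad
E_\epsilon(u,\chi):=\int_\Omega|u-\chi|^2dx+\epsilon\int_\Omega|\nabla\chi| .
\]

\subsection{The scaling law for generalized symmetrized gradients}

In the model case, $X$ is the space of symmetric $m$-tensors on $\R^d$ and $\A(D)$ is the Saint-Venant operator
\begin{equation}\label{eq:SV}
[\A(D)u]_{i_1j_1\dots i_mj_m}:=\alpha_{i_1j_1}\circ\dots\circ\alpha_{i_mj_m}\big(\p_{j_1}\cdots\p_{j_m}u_{i_1\dots i_m}\big),
\end{equation}
where $\alpha_{ij}(T_{\dots i\dots j\dots}):=\frac12(T_{\dots i\dots j\dots}-T_{\dots j\dots i\dots})$. This is the compatibility operator for symmetrized derivatives \cite[Chapter 2]{Sha94}; for $m=1,2$ it is the curl and the curl\,curl. We denote the symmetrized tensor product by $\odot$.

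\begin{thm}[Symmetrized derivative]\label{thm:main}
Let $\A(D)$ be given by \eqref{eq:SV}, let $\lambda\in(0,1)$, and let $A-B=e_1^{\odot l_1}\odot\dots\odot e_d^{\odot l_d}$ with integers $l_j\geq0$ of sum $m$. Set $L:=\max_jl_j$.
\begin{itemize}
\item[(i)] \underline{Lower bound.} There are $c=c(d,m,\Omega)>0$ and $\epsilon_0=\epsilon_0(d,m,\Omega,\lambda)>0$ such that
\begin{equation}\label{eq:lower}
\mathcal{E}(\epsilon)\geq c\,\min\{\lambda,1-\lambda\}^2\,\epsilon^{\frac{2L}{2L+1}}\qquad\text{for all }\epsilon\in(0,\epsilon_0).
\end{equation}
\item[(ii)] \underline{Upper bound.} If $\Omega=(0,1)^d$, there is $C=C(d,m,\lambda)$ such that
\[
\mathcal{E}(\epsilon)\leq C\epsilon^{\frac{2L}{2L+1}}\qquad\text{for all }\epsilon\in(0,1).
\]
\end{itemize}
\end{thm}

Part (i) and the case $d=2$, $\lambda=\frac12$ of part (ii) make up \cite[Theorem 2]{RRTT24}. The upper bound for general $d$ and $\lambda$ was left open there. It requires no additional argument here.

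We indicate what is simplified. The original lower bound compares the symbol with the distance to its zero set, splits frequency space into three regions, and treats a neighbourhood of the zero set by a slicing lemma. We instead shift the frequency $\xi$ to $\xi+i(1,\dots,1)$, where there are no zeros. One explicit test vector then gives a pointwise estimate valid for all $\xi$.

The original upper bound builds a tensor-valued potential on a period-doubling cell, one component at a time. Its boundary values are arranged by iterated reflections and its regularity by a further induction. A cut-off layer, a matching of the layers and a reduction of the case $L<m$ follow \cite[Lemmas 4.2 and 4.4--4.6]{RRTT24}. We use one \emph{scalar} potential, given on each cell by a closed formula. A cell never changes its profile, only its width, and its potential extends by zero to the whole space. The potentials of disjoint cells can therefore be added.

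\subsection{Lower bounds for general homogeneous operators}

For a general operator, put $P(\xi):=\AA(\xi)M$ and $V:=\{\xi\in\R^d:P(\xi)=0\}$. The condition $\{0\}\neq V\neq\R^d$ says that $M$ lies in the wave cone and is not supercompatible in the sense of \cite{RRT23}.

\begin{thm}[General operators]\label{thm:general}
Assume that $\{0\}\neq V\neq\R^d$, and let $L\in\N$ be such that
\begin{equation}\label{eq:order}
\inf_{\xi\in\mathbb{S}^{d-1}\setminus V}\frac{|P(\xi)|}{\dist(\xi,V)^L}>0 .
\end{equation}
Then \eqref{eq:lower} holds with $c=c(\A(D),M,\Omega)>0$ and $\epsilon_0=\epsilon_0(\A(D),M,\Omega,\lambda)>0$.
\end{thm}

The least such $L$ is the \emph{maximal vanishing order} of \cite[Definition 1.1]{RRTT24}. Thus Theorem \ref{thm:general} is \cite[Theorem 3]{RRTT24} without the hypothesis that $V$ is a finite union of linear spaces. It is not used in the proof of Theorem \ref{thm:main}.

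\subsection{Relation to the literature}

The closest earlier work is \cite{RRTT24}, which builds on \cite{CC15,RRT23} and on Fourier methods as in \cite{CO09,KKO13}. More recently, incompatible data have been studied in \cite{PF25}, and linear-elastic two-variant problems in general domains in \cite{CM26}.

Several of our ingredients are classical. Passing to complex frequencies in order to divide by a symbol goes back to the theory of constant coefficient equations. Lemma \ref{lem:division} is a form of Malgrange's lemma \cite{Mal56}, with the textbook proof from \cite[Chapter 8]{Rud91}, and the estimate we draw from it is a variant of H\"ormander's inequality \cite{Hor55}. Interpolating between $BV$ and a negative Sobolev norm is a standard route to lower bounds, see \cite{CKO99,CiO16}. Two-valued functions with prescribed moments belong to the Markov moment problem \cite{KN77}; we obtain one from an asymmetric $L^1$ minimization, as in quantile regression \cite{KB78}. For $\lambda=\frac12$, the reflections in \cite{RRTT24} also serve to cancel moments. Branching is due to \cite{KM92,KM94}, and our length scales, with the resulting geometric series, are those of \cite{CC15,RRTT24}.

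To our knowledge, the use of complex frequencies in this problem, the cells of Lemma \ref{lem:cell}, and their arrangement by a partition of unity are new. No result from \cite{RRT23,RRTT24} is used.

\subsection{Outline of the article}

Section \ref{sec:prelim} fixes notation and rewrites the constraint. The lower bounds are proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ for $a\leq Cb$. In Sections \ref{sec:prelim} and \ref{sec:lower} the constant is independent of $\lambda$, $\epsilon$ and $(u,\chi)$. In Section \ref{sec:upper} it depends only on $d$, $m$ and $\lambda$. On $\CC^d$ we use the \emph{bilinear} product $\eta\cdot\zeta=\sum_k\eta_k\zeta_k$.

\subsection{Tensor notation}

We identify a real or complex symmetric $m$-tensor $T$ with the homogeneous polynomial $T[\eta]:=T(\eta,\dots,\eta)$. In Theorem \ref{thm:main} we then have $M[\eta]=\eta^l=\eta_1^{l_1}\cdots\eta_d^{l_d}$. By multilinearity, the symbol of \eqref{eq:SV} is
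\[
[\AA(\zeta)T]_{i_1j_1\dots i_mj_m}=2^{-m}\,T(\zeta_{j_1}e_{i_1}-\zeta_{i_1}e_{j_1},\dots,\zeta_{j_m}e_{i_m}-\zeta_{i_m}e_{j_m}).
\]
For $\zeta\in\CC^d\setminus\{0\}$, the vectors $\zeta_je_i-\zeta_ie_j$ span the hyperplane $\{\eta:\eta\cdot\zeta=0\}$. Polarization therefore gives
\begin{equation}\label{eq:kernel}
\AA(\zeta)T=0\quad\Longleftrightarrow\quad T[\eta]=0\ \text{ for all }\eta\in\CC^d\text{ with }\eta\cdot\zeta=0 .
\end{equation}

\subsection{The constraint at complex frequencies}

We set
\[
\hat v(\zeta):=(2\pi)^{-\frac d2}\int_{\R^d}e^{-i\zeta\cdot x}v(x)\,dx,\qquad
\jb{\xi}:=(1+|\xi|^2)^{\frac12},\qquad
\|v\|_{H^{-L}}:=\|\jb{\xi}^{-L}\hat v\|_{L^2(\R^d)} .
\]
For an admissible pair $(u,\chi)$, define $f:\Omega\to\{1-\lambda,-\lambda\}$ and $R:\Omega\to X$ by
\[
\chi=F_\lambda+fM,\qquad R:=\chi-u,
\]
and extend both by zero. The elastic energy is $\|R\|_{L^2}^2$, and $fM-R=u-F_\lambda$ is annihilated by $\A(D)$. Since $f$ and $R$ have compact support, their Fourier transforms are entire. Hence
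\begin{equation}\label{eq:constraint}
\AA(\zeta)\big(\hat f(\zeta)M-\hat R(\zeta)\big)=0\qquad\text{for all }\zeta\in\CC^d .
\end{equation}
As $\Omega$ is bounded, Plancherel's theorem yields
\begin{equation}\label{eq:plancherel}
\int_{\R^d}|\hat R(\xi+\zeta_0)|^2d\xi=\int_\Omega e^{2\operatorname{Im}\zeta_0\cdot x}|R|^2dx\lesssim\|R\|_{L^2}^2\qquad\text{for }\zeta_0\in\CC^d,\ |\zeta_0|\leq\sqrt d .
\end{equation}

\section{Lower Bound Scaling Results}\label{sec:lower}

\subsection{Scaling from a negative norm}

Both lower bounds reduce to an estimate in $H^{-L}$.

\begin{prop}\label{prop:interpolation}
Let $L\geq1$ and let $\psi\in C^\infty(\R^d)$ be a fixed positive function. If $\|\psi f\|_{H^{-L}}\lesssim\|R\|_{L^2}$ for all admissible pairs, then \eqref{eq:lower} holds, with $c$ independent of $\lambda$.
\end{prop}

\begin{proof}
Put $v:=\psi f$. As $|f|\leq1$, the extension by zero adds at most $\mathcal{H}^{d-1}(\p\Omega)$ to the total variation of $f$. Hence $\|v\|_{L^\infty}\lesssim1$ and $\int_{\R^d}|\nabla v|\lesssim1+\int_\Omega|\nabla\chi|$.

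Let $\kappa_r$ be a standard mollifier at scale $r\in(0,1)$. Then $\|v-\kappa_r*v\|_{L^1}\leq r\int_{\R^d}|\nabla v|$ and $|\hat\kappa_r(\xi)|\lesssim\jb{r\xi}^{-2L}\leq r^{-2L}\jb{\xi}^{-2L}$. Consequently,
\begin{align*}
\min\{\lambda,1-\lambda\}^2\lesssim\int_{\R^d}v^2dx&=\int_{\R^d}v\,(\kappa_r*v)\,dx+\int_{\R^d}v\,(v-\kappa_r*v)\,dx\\
&\lesssim r^{-2L}\|v\|_{H^{-L}}^2+r\int_\Omega|\nabla\chi|+r .
\end{align*}
With $r=\epsilon^{\frac1{2L+1}}$ and the hypothesis, this becomes
\[
\min\{\lambda,1-\lambda\}^2\lesssim\epsilon^{-\frac{2L}{2L+1}}E_\epsilon(u,\chi)+\epsilon^{\frac1{2L+1}} .
\]
For $\epsilon$ below a threshold depending on $\lambda$, the last term is absorbed into the left hand side.
\end{proof}

\subsection{Application to the symmetrized derivative}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Given $\xi\in\R^d$, let $\zeta:=\xi+i(1,\dots,1)$, so that $1\leq|\zeta_k|\leq\jb{\xi}$ for all $k$. Choose $j$ with $|\zeta_j|$ maximal and set
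\[
\eta_k:=\frac{|\zeta_k|}{\zeta_k}\quad(k\neq j),\qquad\eta_j:=-\frac1{\zeta_j}\sum_{k\neq j}|\zeta_k| .
\]
Then $\eta\cdot\zeta=0$, $|\eta_k|=1$ for $k\neq j$, and $\jb{\xi}^{-1}\leq|\eta_j|\leq d-1$. In particular, $|M[\eta]|=|\eta_j|^{l_j}\geq\jb{\xi}^{-L}$. By \eqref{eq:constraint} and \eqref{eq:kernel},
\[
\jb{\xi}^{-L}|\hat f(\zeta)|\leq\big|\hat f(\zeta)M[\eta]\big|=\big|\hat R(\zeta)[\eta]\big|\lesssim|\hat R(\zeta)| .
\]
Now $\hat f(\zeta)=\widehat{\psi f}(\xi)$ for $\psi(x):=e^{x_1+\dots+x_d}$. Squaring, integrating in $\xi$ and using \eqref{eq:plancherel}, we obtain $\|\psi f\|_{H^{-L}}\lesssim\|R\|_{L^2}$. Proposition \ref{prop:interpolation} gives the claim, with $c$ depending only on $d$, $m$ and $\Omega$.
\end{proof}

\subsection{Application to general operators}

This subsection is needed only for Theorem \ref{thm:general}. A fixed shift need not avoid the zeros of a general symbol, so we average over shifts.

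\begin{lem}[Malgrange]\label{lem:division}
If $q$ is a polynomial on $\CC$ of degree at most $m$ and $\Phi$ is entire, then
\[
|q(1)\Phi(0)|^2\leq\frac{4^m}{2\pi}\int_{|z|=1}|q(z)\Phi(z)|^2\,|dz| .
\]
\end{lem}

\begin{proof}
Factorize $q$ and replace each factor $z-a$ with $|a|<1$ by $1-\bar az$. The resulting polynomial $\tilde q$ satisfies $|\tilde q|=|q|$ on the unit circle. The modulus of each of its factors at $z=1$ is at most twice that at $z=0$, so $|q(1)|\leq2^m|\tilde q(0)|$. Now apply the mean value property and the Cauchy--Schwarz inequality to $\tilde q\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mu\in\{1,\dots,m\}$ be the largest multiplicity of a zero of $P$ on $\mathbb{S}^{d-1}$, that is, the least integer with $\sum_{|\alpha|\leq\mu}|\p^\alpha P|^2>0$ on $\mathbb{S}^{d-1}$. It suffices to prove \eqref{eq:lower} with $\mu$ in place of $L$, and that $\mu\leq L$.

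\smallskip
\textbf{Step 1: The lower bound with exponent $\frac{2\mu}{2\mu+1}$.}
Let $\xi,b\in\R^d$ with $|b|<1$. Apply Lemma \ref{lem:division} to $\Phi(z)=\hat f(\xi+zb)$ and to each component of $P(\xi+zb)$. Since $P\hat f=\AA\hat R$ by \eqref{eq:constraint}, we get
\begin{equation}\label{eq:shifted}
|P(\xi+b)|^2|\hat f(\xi)|^2\lesssim\jb{\xi}^{2m}\int_{|z|=1}|\hat R(\xi+zb)|^2\,|dz| .
\end{equation}
Moreover,
\[
\int_{|b|<1}|P(\xi+b)|^2db\gtrsim\sum_{|\alpha|\leq m}|\p^\alpha P(\xi)|^2\gtrsim\jb{\xi}^{2(m-\mu)} .
\]
The first inequality is the equivalence of norms on polynomials in $b$ of degree at most $m$. The second holds for $|\xi|\geq1$ by homogeneity and the definition of $\mu$, and for $|\xi|\leq1$ because some derivative of $P$ of order $m$ is a nonzero constant. Divide \eqref{eq:shifted} by $\jb{\xi}^{2m}$ and integrate in $b$ and $\xi$. By \eqref{eq:plancherel}, $\|f\|_{H^{-\mu}}\lesssim\|R\|_{L^2}$, and Proposition \ref{prop:interpolation} applies with $\psi=1$.

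\smallskip
\textbf{Step 2: $\mu\leq L$.}
Let $\nu\in\mathbb{S}^{d-1}$ be a zero of multiplicity $\mu$. As $t\downarrow0$, the polynomials $b\mapsto t^{-\mu}P(\nu+tb)$ converge locally uniformly to a nonzero polynomial. Fix a closed ball, with centre $b_0$, on which the limit has no zero. For small $t$ we then have $\dist(\nu+tb_0,V)\gtrsim t$. By \eqref{eq:order} and homogeneity, $t^L\lesssim|P(\nu+tb_0)|\lesssim t^\mu$, whence $\mu\leq L$.
\end{proof}

\section{Upper Bound Construction}\label{sec:upper}

Here $\Omega=(0,1)\times\omega$ with $\omega:=(0,1)^{d-1}$, and we write $x=(s,y)\in\R\times\R^{d-1}$. We construct a scalar function $\varphi$, supported in $\overline\Omega$, for which $\p_s^L\varphi\in\{1-\lambda,-\lambda\}$ on most of $\Omega$ and $\nabla_y^L\varphi$ is small in $L^2$. Tensors enter only in Section \ref{sec:conclusion}.

\subsection{Cell construction}

\begin{lem}[Profile]\label{lem:profile}
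There is $G\in W^{L,\infty}(\R)$ which vanishes outside $(0,1)$ and whose derivative $G^{(L)}$ is, on $(0,1)$, a step function with values in $\{1-\lambda,-\lambda\}$ and at most $L$ jumps.
\end{lem}

\begin{proof}
Let $\Psi(t):=\max\{(1-\lambda)t,-\lambda t\}$. Since $\Psi(t)\gtrsim|t|$, the integral $\int_0^1\Psi(q(s))\,ds$ has a minimizer $q$ among the real monic polynomials of degree $L$. The function $\Psi$ is Lipschitz and differentiable except at $0$, and $q$ has at most $L$ zeros. We may thus differentiate under the integral and obtain
\[
\int_0^1\Psi'(q(s))\,s^k\,ds=0\qquad\text{for }k=0,\dots,L-1 .
\]
Set $g:=\Psi'(q)$ on $(0,1)$ and $g:=0$ elsewhere. Then $G(s):=\int_{-\infty}^s\frac{(s-\tau)^{L-1}}{(L-1)!}g(\tau)\,d\tau$ satisfies $G^{(L)}=g$. It vanishes for $s\leq0$, and also for $s\geq1$ because the above moments vanish.
\end{proof}

A cell is obtained by placing a rescaled copy of $G$ on each line $y=\text{const}$, with left end point $a(y)$ and width $w(y)$. The width is allowed to shrink to zero.

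\begin{lem}[Cell]\label{lem:cell}
Let $r,h>0$, let $S\subset\omega$ be compact, and let $a,w\in C^\infty(\omega)$ satisfy
\begin{equation}\label{eq:cell}
0\leq w\leq r,\qquad\supp w\subset S,\qquad|\nabla^ka|+|\nabla^kw|\lesssim rh^{-k}\ \text{ on }S\text{ for }1\leq k\leq L .
\end{equation}
Define
\[
\varphi(s,y):=w(y)^L\,G\Big(\frac{s-a(y)}{w(y)}\Big)\quad\text{on }Q:=\{(s,y)\in\R\times\omega:0<s-a(y)<w(y)\},
\]
and $\varphi:=0$ elsewhere. Then $\varphi\in W^{L,\infty}(\R^d)$, its derivatives vanish a.e.\ outside $Q$, and $\p_s^L\varphi\in\{1-\lambda,-\lambda\}$ a.e.\ in $Q$. Moreover,
\[
\int_{\R^d}|\nabla_y^L\varphi|^2dx\lesssim|S|\,r\Big(\frac rh\Big)^{2L},\qquad
\int_{\R^d}\big|\nabla\mathbf{1}_{\{\p_s^L\varphi>0\}}\big|\lesssim|S|\Big(1+\frac rh\Big).
\]
\end{lem}

\begin{proof}
Let $\tau$ range over $0$, $1$ and the jump points of $G^{(L)}$. Define $H:\R^2\to\R$ by $H(s,w):=w^LG(s/w)$ for $w>0$ and $H:=0$ for $w\leq0$. The rays $\{s=\tau w,\ w\geq0\}$ cut the plane into finitely many sectors, on each of which $H$ is a homogeneous polynomial of degree $L$. Since $H=0$ outside $\{0<s<w\}$, we have $|\nabla^kH|\lesssim|w|^{L-k}$ a.e.\ for $k\leq L$. The function $H$ is $C^{L-1}$ away from the origin because $G$ is, and at the origin by this bound. Its derivatives of order $L-1$ are continuous and piecewise linear, hence Lipschitz. Therefore
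\[
\varphi(s,y)=H\big(s-a(y),w(y)\big),
\]
which has compact support in $\R\times\omega$, belongs to $W^{L,\infty}(\R^d)$.

Let $\Gamma$ be the union of the graphs $\{s=a(y)+\tau w(y),\ y\in S\}$, a closed null set. Off $\Gamma$ the function $\varphi$ is smooth, and it vanishes near every point outside $Q\cup\Gamma$. In $Q\setminus\Gamma$ we have $\p_s^L\varphi=G^{(L)}(\frac{s-a}w)\in\{1-\lambda,-\lambda\}$. By the chain rule, each term of $\nabla_y^L\varphi$ is a derivative of $H$ of some order $k\in\{1,\dots,L\}$, multiplied by $k$ derivatives of $a$ or $w$ whose orders are positive and add up to $L$. Such a term is $\lesssim r^{L-k}\cdot r^kh^{-L}$. As $|Q|\leq r|S|$, the first estimate follows.

The open set $\{x\notin\Gamma:\p_s^L\varphi(x)>0\}$ has its boundary in $\Gamma$. Its perimeter is thus at most $\mathcal{H}^{d-1}(\Gamma)$, see \cite[Proposition 3.62]{AFP00}. Since $\Gamma$ consists of at most $L+2$ graphs over $S$ of slope $\lesssim r/h$, this gives the second estimate.
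\end{proof}

\subsection{Branching}

We place cells side by side, with widths prescribed by a partition of unity in $y$. As $y$ approaches $\p\omega$, each cell closes while two thinner ones open next to it.

\begin{prop}\label{prop:branching}
For every integer $N\geq1$ there are $\varphi\in W^{L,\infty}(\R^d)$, supported in $\overline\Omega$, and $f\in BV(\Omega;\{1-\lambda,-\lambda\})$ such that
\[
\int_\Omega|\p_s^L\varphi-f|^2+|\nabla_y^L\varphi|^2\,dx\lesssim N^{-2L},\qquad\int_\Omega|\nabla f|\lesssim N .
\]
\end{prop}

\begin{proof}
Fix $\theta\in(2^{-\frac{2L}{2L-1}},\frac12)$ and set $r_j:=2^{-j}N^{-1}$, $h_j:=\theta^j$ for $j\geq0$.

\smallskip
\textbf{Step 1: A partition of unity.}
Let $\delta(y):=\dist(y,\p\omega)$. Put $\sigma_0:=0$, and for $j\geq1$ take a cut-off function $\sigma_j\in C_c^\infty(\omega;[0,1])$ with $\sigma_j=1$ on $\{\delta\geq h_j\}$, $\sigma_j=0$ on $\{\delta\leq h_{j+1}\}$, and $|\nabla^k\sigma_j|\lesssim h_j^{-k}$ for $k\leq L$. The functions $\rho_j:=\sigma_{j+1}-\sigma_j\geq0$ form a locally finite partition of unity on $\omega$, with
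\[
\supp\rho_j\subset S_j:=\{y\in\omega:h_{j+2}\leq\delta(y)\leq h_j\},\qquad|S_j|\lesssim h_j,\qquad|\nabla^k\rho_j|\lesssim h_j^{-k}.
\]

\smallskip
\textbf{Step 2: The cells.}
Let $Z_j$ be the set of odd multiples of $r_j/2$ in $(0,1)$. These sets are pairwise disjoint, and $Z_j$ has $1/r_j$ elements. For $t\in Z_j$ define
\[
w_t:=r_j\rho_j,\qquad a_t:=\sum_{t'<t}w_{t'},
\]
where $t'$ runs through $\bigcup_{i\geq0}Z_i$. Then $\sum_tw_t=\sum_j\rho_j=1$, and $a_t+w_t\leq a_{t'}$ whenever $t<t'$. So the cells $Q_t:=\{0<s-a_t(y)<w_t(y)\}$ are disjoint subsets of $\Omega$. Grouping the terms of $a_t$ by generation, we find
\[
a_t-t=\sum_{i\geq0}\Big(r_i\,\#\big(Z_i\cap(0,t)\big)-t\Big)\rho_i .
\]
The coefficient of $\rho_i$ has modulus at most $r_i$, and $S_i$ meets $S_j$ only if $|i-j|\leq2$. Hence $(a_t,w_t)$ satisfies \eqref{eq:cell} with $(r,h,S)=(r_j,h_j,S_j)$. Let $\varphi_t$ be the function given by Lemma \ref{lem:cell}. We keep the first $N$ generations and set
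\[
\varphi:=\sum_{j<N}\sum_{t\in Z_j}\varphi_t,\qquad f:=\mathbf{1}_{\{\p_s^L\varphi>0\}}-\lambda\quad\text{in }\Omega .
\]

\smallskip
\textbf{Step 3: Energy estimates.}
On the cells that were kept, $\p_s^L\varphi=f$ a.e. On the rest of $\Omega$ we have $|\p_s^L\varphi-f|=\lambda$ a.e., and this set has measure $\int_\omega(1-\sigma_N)\,dy\lesssim\theta^N\lesssim N^{-2L}$. Summing the bounds of Lemma \ref{lem:cell} over the $1/r_j$ cells of each generation gives
\begin{align*}
\int_\Omega|\nabla_y^L\varphi|^2dx&\lesssim\sum_{j<N}h_j\Big(\frac{r_j}{h_j}\Big)^{2L}=N^{-2L}\sum_{j<N}\big(2^{2L}\theta^{2L-1}\big)^{-j}\lesssim N^{-2L},\\
\int_\Omega|\nabla f|&\lesssim\sum_{j<N}\Big(\frac{h_j}{r_j}+1\Big)=N\sum_{j<N}(2\theta)^j+N\lesssim N,
\end{align*}
because $2^{2L}\theta^{2L-1}>1$ and $2\theta<1$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:conclusion}

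\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
After permuting the coordinates, we may assume $l_1=L$. Writing $\eta=(\eta_1,\eta')$ and $l=(L,l')$, we have $M[\eta]=\eta_1^L(\eta')^{l'}$. With $\varphi$ and $f$ from Proposition \ref{prop:branching}, let $\chi:=F_\lambda+fM\in BV(\Omega;\{A,B\})$, and define a symmetric $m$-tensor field $u$ by
\[
(u-F_\lambda)[\eta]:=(\eta')^{l'}\Big((\eta_1\p_s)^L-(-\eta'\cdot\nabla_y)^L\Big)\varphi .
\]
Then $u=F_\lambda$ outside $\overline\Omega$. The Fourier transform of the right hand side is
\[
i^L(\eta')^{l'}\big((\eta_1\xi_1)^L-(-\eta'\cdot\xi')^L\big)\hat\varphi(\xi),
\]
which vanishes whenever $\eta\cdot\xi=0$. By \eqref{eq:kernel}, $\A(D)u=0$ in $\R^d$, so $(u,\chi)$ is admissible. In $\Omega$,
\[
(u-\chi)[\eta]=(\p_s^L\varphi-f)\,M[\eta]-(\eta')^{l'}(-\eta'\cdot\nabla_y)^L\varphi,
\]
and hence $|u-\chi|\lesssim|\p_s^L\varphi-f|+|\nabla_y^L\varphi|$. Proposition \ref{prop:branching} yields
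\[
E_\epsilon(u,\chi)\lesssim N^{-2L}+\epsilon N .
\]
The choice $N=\lceil\epsilon^{-\frac1{2L+1}}\rceil$ completes the proof.
\end{proof}

\end{document}
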